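\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Resurgence and Borel Summability of\\ Deformed JT Gravity at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the thermal partition functions of JT~gravity coupled to a gas of defects, for any number of boundaries and at arbitrary temperatures. We prove that their genus expansions are Borel summable in every non-real direction that contains no instanton action. The allowed range of the genus expansion parameter does not depend on the temperatures, and the summation yields analytic solutions to the KdV~flows. Provided that no instanton action vanishes, we also prove that the expansions are resurgent, with Borel singularities only at sums of instanton actions. This includes the generating series of Weil--Petersson volumes, whose resurgence has so far been an assumption. The known low temperature formulas for the Hawking--Page transition and the spectral form factor follow from the summed partition functions with controlled errors.
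\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The path integral of Jackiw--Teitelboim (JT) gravity is a sum over hyperbolic Riemann surfaces. Saad, Shenker and Stanford express its connected thermal partition functions $Z(\beta_1,\ldots,\beta_m)$ through Weil--Petersson volumes, and match them genus by genus with a double-scaled matrix integral \cite{SSS}. The match persists when the dilaton $\phi$ acquires a potential $2\sum_j\epsilon_j e^{-(2\pi-\alpha_j)\phi}$, which creates a gas of conical defects with couplings $\epsilon_j$ and angles $0<\alpha_j<\pi$ \cite{MT,WittenDef}.

Building on work of Okuyama and Sakai \cite{OS1,OS2}, F\"orste, Jockers, Kames-King and Kanargias derive these deformed partition functions from the KdV~hierarchy of topological gravity \cite{FJKK}. Their result is a divergent series in the genus expansion parameter $g_s$. They sum it in the limit $\beta\to\infty$ with $g_s\beta^{3/2}$ fixed, where they find a Hawking--Page transition and the plateau of the spectral form factor. As open problems they name the construction of KdV~solutions that are analytic in $g_s$ and the application of resurgence.

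Much has been learnt about the divergence since. Instanton sectors have been computed from matrix models and topological recursion \cite{GS,EGGLS} and from differential equations \cite{HMO,JR}. Their relation to the genus expansion presupposes that this expansion is resurgent, which is stated as an assumption in Section~6.1 of ref.~\cite{EGGLS}. On the rigorous side, refs.~\cite{Wang,LiuXu} recently determined the constant in the large genus asymptotics of Mirzakhani and Zograf \cite{MZ}. Ref.~\cite{Wang} moreover gives an expansion in $1/g$ with factorial remainder bounds, uniformly in the number of cusps. Such asymptotics concern the Borel transform near its disk of convergence. Borel summability is known for the Painlev\'e systems, where the string equation has finite order, see refs.~\cite{AMNO,PainleveBorel}. To our knowledge, neither summability nor resurgence has been proven for JT~gravity, even without defects.

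In this work we prove both. We allow finitely many defect species with arbitrary complex couplings, and we expand about any simple root of the genus zero string equation. Let $\cA$ be the set of instanton actions, defined in eq.~\eqref{eq:actions}. For every number $m\ge1$ of boundaries we obtain the following.

\medskip\noindent
{\bf Result A (resurgence).} {\it Suppose that $0\notin\cA$. For all $\beta_i$ the Borel transform of the genus expansion converges near the origin. It continues analytically along every path which, at each length $\ell>0$, avoids the finite set
\begin{equation}\label{eq:Omega}
 \Omega_\ell=\Big\{A_1+\ldots+A_k\ \Big|\ k\ge0,\ A_i\in\cA,\ \textstyle\sum_i|A_i|\le\ell\Big\}\ .
\end{equation}
Without defects the singularities on all sheets lie in $\frac{\pi}{\sqrt2}\mathbb{Z}$.}

\medskip\noindent
{\bf Result B (summability).} {\it Let the line $e^{i\theta}\mathbb{R}$ be non-real and free of non-zero elements of $\cA$. There is a constant $C_\theta$, independent of $m$ and of the $\beta_i$, such that the Borel sum in the direction $\theta$ converges for $\re(e^{i\theta}/g_s)>C_\theta$. For any $N$, the Borel sum of the specific heat $u$ is holomorphic in $t_0,\ldots,t_N$ near their on-shell values and solves the corresponding KdV~flows exactly.}

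\medskip\noindent
{\bf Result C (low temperatures).} {\it For $|\theta|<\frac\pi2$ and $g_s\to0^+$, any two of these sums differ by an exponentially small amount as long as $g_s\sum_i|\beta_i|$ stays below a positive constant. For $\beta_i\sim g_s^{-2/3}$ they obey the low temperature expansion of refs.~\cite{OS1,OS2,FJKK} to all orders, and at each order the sum over genera converges.}

\medskip
The statements on continuation and summation also apply to the free energy and to the generating series of Weil--Petersson volumes with given boundary lengths.

The obstacle to Result~A is that the string equation has infinite order, so that theorems on differential equations do not apply to it. We combine the dilaton equation with only finitely many components of the string equation. This gives a first order equation in $g_s$ in a Banach space, whose linear part degenerates exactly at the instanton actions. We then use the contour deformations of Kamimoto and Sauzin \cite{KS,Kamimoto}. For Result~B we use a formal version of the Airy parametrix of random matrix theory \cite{DKMVZ} and estimate it in the Borel plane. At vanishing couplings the Borel transform of the Airy series is used in ref.~\cite{EGGGL} to study intersection numbers at large genus.

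The paper is organised as follows. Section~\ref{sec:setup} collects the input from topological gravity and analyses the effective potential. Section~\ref{sec:res} proves Result~A. Section~\ref{sec:sum} proves Result~B and locates the leading singularity for weak defect couplings. Section~\ref{sec:low} proves Result~C and applies it to the phase transition and the spectral form factor. We conclude in Section~\ref{sec:concl}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformed JT Gravity and Topological Gravity}\label{sec:setup}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We use the normalisations of ref.~\cite{FJKK}. The letter $C$ denotes positive constants whose value may change from line to line.

\subsection{Partition Functions for a Gas of Defects}
Let $F=\sum_g g_s^{2g}F_g(\{t_k\})$ be the generating function of the intersection numbers $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g$, and write $\partial_k=\partial/\partial t_k$. By the Witten--Kontsevich theorem \cite{Witten,Kontsevich}, the specific heat $u=\partial_0^2F$ obeys $\partial_ku=\partial_0\mathcal{R}_{k+1}$, where $\mathcal{R}_{k+1}=\partial_0\partial_kF$ are the Gelfand--Dikii polynomials. The couplings of a gas of defects are encoded in \cite{MT,WittenDef,FJKK}
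\begin{equation}
 \chi(v)=v-\sum_{k\ge0}t_k\frac{v^k}{k!}
 =\sqrt v\,\mathcal{J}_1(2\sqrt v)-2\pi^2\sum_j\epsilon_j\,\mathcal{J}_0\Big(\frac{\alpha_j\sqrt v}{\pi}\Big)\ ,
\end{equation}
with the Bessel functions $\mathcal{J}_\nu$. We fix a root $y$ of $\chi$ with $t=\chi'(y)\ne0$ and set $I_k=\delta_{k,1}-\chi^{(k)}(y)$ for $k\ge1$. The threshold energy is $-y$.

For $m\ge1$ and $2g-2+m>0$, the $m$-th derivatives of $F_g$ are polynomials in $y,t^{-1},I_2,I_3,\ldots$ \cite{IZ}. At fixed $I_k$ the partition functions depend on $y$ only through a factor $e^{y\sum_i\beta_i}$ \cite{FJKK}. They can therefore be computed at the \emph{centred couplings} $t_0=0$, $t_k=I_k$, for which $y=0$. This gives
\begin{equation}\label{eq:Z}
 Z(\beta_1,\ldots,\beta_m)=Z^{\text{unst.}}+P(\vec\beta;g_s)\prod_{i=1}^m\sqrt{\frac{\beta_i}{2\pi}}\,e^{y\beta_i}\ ,\qquad
 P=\sum_{2g-2+m>0}g_s^{2g-2+m}P_g(\vec\beta)\ ,
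\end{equation}
where
\begin{equation}
 P_g(\vec\beta)=\sum_{k_1,\ldots,k_m}\beta_1^{k_1}\cdots\beta_m^{k_m}\,\partial_{k_1}\cdots\partial_{k_m}F_g\Big|_{\text{centred}}\ .
\end{equation}
The term $Z^{\text{unst.}}$ is the genus zero contribution for $m=1,2$, namely
\begin{equation}\label{eq:unst}
 Z^{\text{unst.}}(\beta)=\frac{1}{g_s\sqrt{2\pi\beta}}\int_{-\infty}^y dv\,\chi'(v)e^{\beta v}\ ,\qquad
 Z^{\text{unst.}}(\beta_1,\beta_2)=\frac{\sqrt{\beta_1\beta_2}\,e^{y(\beta_1+\beta_2)}}{2\pi(\beta_1+\beta_2)}\ .
\end{equation}
By the dimension of the moduli space, $P_g$ is a polynomial of degree $3g-3+m$. For the same reason the first and second derivatives of $F_0$ vanish at the centred couplings.

Results A--C are statements about the series $P$. The Borel transform of $\varphi=\sum_{n\ge1}\varphi_ng_s^n$ and its sum in the direction $\theta$ are
\begin{equation}\label{eq:Borel}
 \hat\varphi(s)=\sum_{n\ge1}\varphi_n\frac{s^{n-1}}{(n-1)!}\ ,\qquad
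 \varphi_\theta(g_s)=\int_0^{e^{i\theta}\infty}ds\,e^{-s/g_s}\,\hat\varphi(s)\ .
\end{equation}
The transform turns products into convolutions $*$, and $g_s^2\partial_{g_s}$ into multiplication by $s$. We write $Z_\theta$ for eq.~\eqref{eq:Z} with $P$ replaced by $P_\theta$.

\subsection{Effective Potential and Instanton Actions}\label{sec:V}
With $\lambda=z^2$ we define the entire functions
\begin{equation}
 p(\lambda)=\sum_{k\ge1}\frac{\chi^{(k)}(y)\,\lambda^k}{(2k+1)!!}\ ,\qquad
 q(\lambda)=\sum_{k\ge0}\frac{\chi^{(k+1)}(y)\,\lambda^k}{(2k+1)!!}\ ,
\end{equation}
and the effective potential
\begin{equation}\label{eq:V}
 \cV(z)=2z\,p(z^2)=2\int_0^z dv\,\chi\Big(y+\frac{z^2-v^2}{2}\Big)\ ,\qquad \cV'(z)=2z^2q(z^2)\ .
\end{equation}
It is odd and has a triple zero at the origin, because $q(0)=t$. The instanton actions form the set
\begin{equation}\label{eq:actions}
 \cA=\{\cV(z)\mid q(z^2)=0\}=-\cA\ .
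\end{equation}

Let $\omega=\sqrt{2z^2+4y}=\sqrt2z+\mathcal{O}(1/z)$. Moving the upper limit of the integral in eq.~\eqref{eq:V} to $\omega/\sqrt2$ changes it by $\mathcal{O}(1/z)$, since the argument of $\chi$ is bounded on the added segment. Termwise integration then yields
\begin{equation}\label{eq:Vexplicit}
 \sqrt2\,\cV(z)=\sin\omega-\omega\cos\omega-8\pi^3\sum_j\frac{\epsilon_j}{\alpha_j}\sin\frac{\alpha_j\omega}{2\pi}+\mathcal{O}(1/z)\ .
\end{equation}
For undeformed JT~gravity $y=0$, the error term is absent, and $\cA=\frac\pi{\sqrt2}(\mathbb{Z}\setminus\{0\})$. In general, eq.~\eqref{eq:Vexplicit} and Cauchy's estimate give
\begin{equation}\label{eq:Vasym}
 \cV(z)=-z\cos(\sqrt2z)+\mathcal{O}\big(e^{\sqrt2|\im z|}\big)\ ,\qquad
 \cV'(z)=\sqrt2z\sin(\sqrt2z)+\mathcal{O}\big(e^{\sqrt2|\im z|}\big)\ .
\end{equation}
For the integral in eq.~\eqref{eq:V} these estimates are uniform for bounded $\epsilon_j$ and $y$, whether or not $y$ is a root.

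At a fixed distance from their zeros, $|\cos\sqrt2z|$ and $|\sin\sqrt2z|$ are comparable to $e^{\sqrt2|\im z|}$. This has two consequences. First,
\begin{equation}\label{eq:minmod}
 \min_{|z|=\pi N/\sqrt2}|\cV(z)|\longrightarrow\infty\qquad\text{for integers } N\to\infty\ .
\end{equation}
Second, by Rouch\'e's theorem the large zeros of $\cV'$ lie at $\pi N/\sqrt2+\mathcal{O}(1/N)$, one for each integer $N$ of large modulus, and their actions are $(-1)^{N+1}\pi N/\sqrt2+\mathcal{O}(1)$. Hence every bounded set contains finitely many actions, and the directions of the actions accumulate only at the real axis. By uniformity, the condition $0\notin\cA$ holds for all sufficiently small $\epsilon_j$ if $y$ is the root near zero.

We call a direction $\theta$ as in Result~B \emph{regular}, and we now construct a coordinate adapted to it. Near the origin define $\zeta$ by $\cV(z)=\frac43\zeta^3$ and set $x=\zeta^2$. Then $\lambda=\Phi(x)$ for a local biholomorphism $\Phi$. Let $\Delta(x)$ be the distance of $\arg x$ from $\frac23\theta+\frac{2\pi}3\mathbb{Z}$. We claim that for small $\delta>0$
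\begin{equation}\label{eq:Phi}
 \Phi\ \text{is univalent on}\ \ \mathcal{U}=\{|x|<6\delta\}\cup\{\Delta(x)<6\delta\}\ ,\qquad |\Phi(x)|\le C\log^2(2+|x|)\ .
\end{equation}

On the three sectors of $\mathcal{U}$ the values of $\frac43\zeta^3$ lie in a double sector of half-angle $9\delta$ about $e^{i\theta}\mathbb{R}$. For small $\delta$ its closure meets $\cA\cup\mathbb{R}$ only at the origin. By eq.~\eqref{eq:minmod} all components of $\{|\cV|<L\}$ are bounded, so $\cV$ restricts on each of them to a covering away from its critical values. Thus the odd function $z(\zeta)$ continues to the whole star-shaped domain $\zeta^2\in\mathcal{U}$.

Suppose that $z(\zeta_1)=z(\zeta_2)$, so that $\zeta_1^3=\zeta_2^3$. If $\zeta_1\ne0$, the relation $\cV'\,dz=4\zeta^2d\zeta$ shows that $\cV$ is locally injective at this point. Then $z(\tau\zeta_1)=z(\tau\zeta_2)$ for $\tau$ near $1$, and by analyticity for all $0<\tau\le1$. Taking $\tau$ small gives $\zeta_1=\zeta_2$. Hence $z(\zeta)$ and $\Phi$ are injective.

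Finally, by eq.~\eqref{eq:Vasym} a large $z$ with $\cV(z)$ in the double sector keeps a fixed distance from $\frac\pi{\sqrt2}\mathbb{Z}$, because $\cV$ has almost real direction near these points. Therefore $|dz/d\log\cV|=|\cV/\cV'|\le C$ for such $z$. Integrating along rays gives the bound in eq.~\eqref{eq:Phi}.

\subsection{KdV Hierarchy and the Matrix Resolvent}\label{sec:KdV}
We write $(\cdot)_-$ for the part of a Laurent series with negative powers, $(\cdot)_+$ for the rest, and $\Res$ for the coefficient of $\lambda^{-1}$. To a power series $h=\sum_kh_k\lambda^k$ we attach the derivative $\partial_h=\sum_k(2k+1)!!\,h_k\,\partial_k$. The matrix resolvent is
\begin{equation}
 M=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\quad
 b=1+\sum_{k\ge0}\frac{(2k+1)!!\,\mathcal{R}_{k+1}}{\lambda^{k+1}}\ ,\quad
 a=-\frac{g_s}2\partial_0b\ ,\quad c=(\lambda-2u)b+g_s\partial_0a\ .
\end{equation}
We need three known facts about it \cite{BDY,DYZ}.\footnote{These references set $g_s=1$, which amounts to a rescaling of the $t_k$. The matrix of ref.~\cite{DYZ} is $-\sigma_3M\sigma_3$, and eq.~\eqref{eq:det} is its Corollary~1.} The first is $a^2+bc=\lambda$. The second is the form $\partial_hb=(hb)_+\partial_0b-b\,\partial_0(hb)_+$ of the KdV~flows. Together with its $t_0$-derivative it reads
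\begin{equation}\label{eq:flows}
 g_s\partial_hb=2a(hb)_--2b(ha)_-\ ,\qquad
 g_s\partial_ha=b(hc)_--c(hb)_-+b\Res(hb)\ .
\end{equation}
The third states that for $m\ge2$
\begin{multline}\label{eq:det}
 g_s^{m-2}\partial_{h_1}\cdots\partial_{h_m}F=-\Res_{\lambda_1}\cdots\Res_{\lambda_m}\prod_{i=1}^m h_i(\lambda_i)\\
 \cdot\Bigg[\frac1m\sum_{\sigma\in S_m}\frac{\tr M(\lambda_{\sigma(1)})\cdots M(\lambda_{\sigma(m)})}{\prod_{i}(\lambda_{\sigma(i)}-\lambda_{\sigma(i+1)})}
 +\delta_{m,2}\frac{\lambda_1+\lambda_2}{(\lambda_1-\lambda_2)^2}\Bigg]\ ,
\end{multline}
with $\sigma(m+1)=\sigma(1)$.

From now on everything is evaluated at the centred couplings. At each order in $g_s$ the bracket in eq.~\eqref{eq:det} is then a polynomial in the $\lambda_i^{-1}$. For entire $h_i$ the residues are thus integrals over circles of arbitrary distinct radii. The choice
\begin{equation}\label{eq:hbeta}
 h_i(\lambda)=\sum_{k\ge0}\frac{(\beta_i\lambda)^k}{(2k+1)!!}\ ,\qquad |h_i(\lambda)|\le e^{|\beta_i\lambda|}\ ,
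\end{equation}
produces the series $P$.

At the centred couplings the vector fields of the string equation and of the dilaton equation \cite{Witten} are $\partial_q$ and $\partial_p$, respectively. Differentiating these two equations gives
\begin{gather}
 \partial_q\partial_0F=0\ ,\qquad \partial_q\partial_{k+1}F=\partial_kF\ ,\qquad
 \partial_q\partial_0^n\mathcal{R}_{k+1}=\partial_0^n\mathcal{R}_k\quad(\mathcal{R}_0=1)\ ,\label{eq:string}\\
 \partial_p\,\partial_{k_1}\cdots\partial_{k_n}F_g=(2g-2+n)\,\partial_{k_1}\cdots\partial_{k_n}F_g\qquad\text{for}\quad(g,n)\ne(1,0)\ .\label{eq:dilaton}
\end{gather}
The second relation in eq.~\eqref{eq:string} reduces the case $m=1$ to $m=2$, since
\begin{equation}\label{eq:onept}
 \partial_hF=\partial_q\partial_{\tilde h}F\ ,\qquad \tilde h=\sum_{k\ge0}\frac{h_k\lambda^{k+1}}{2k+3}\ .
\end{equation}
The remaining factor $g_s^{-1}$ in $P$ acts as $\partial_s$ on the Borel transform.

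The same formulas cover the other series mentioned in the introduction. By eq.~\eqref{eq:dilaton}, the Borel transform of $\sum_{g\ge2}g_s^{2g-2}F_g$ is $1/s$ times that of $\sum_{g\ge2}g_s^{2g-1}\partial_pF_g$. The Weil--Petersson volumes with boundary lengths $\sqrt2\pi l_i$, divided by $(2\pi^2)^{3g-3+m}$, arise in undeformed JT~gravity from $h_i=\sinh(l_iz)/(l_iz)$ \cite{Mirzakhani,OS1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resurgence of the Genus Expansion}\label{sec:res}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We first derive a closed system for the matrix resolvent at fixed couplings. We then invert its linear part in the Borel plane and solve it by iteration.

\subsection{A Closed System from the String and Dilaton Equations}\label{sec:system}
Write $b=1+w$ and $c=\lambda+d$. The series $a,w,d$ are of order $g_s$, and their coefficients are polynomials in $\lambda^{-1}$. Those of $a$ and $w$ have no constant term. We combine $a$ and $w$ into
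\begin{equation}
 f(z)=a(z^2)+z\,w(z^2)\ ,
\end{equation}
which contains only negative powers of $z$. The relation $a^2+bc=\lambda$ becomes
\begin{equation}\label{eq:sysc}
 d+\lambda w=-a^2-wd\ .
\end{equation}
Using it together with $\lambda(hw)_-=(\lambda hw)_-+\Res(hw)$, we bring the flows~\eqref{eq:flows} into the form
\begin{equation}\label{eq:fflow}
 g_s\partial_hf=-2(zhf)_-+\cN_h\ ,
\end{equation}
with the quadratic expression
\begin{equation}
 \cN_h=2z\big[a(hw)_--w(ha)_-\big]+w(hd)_--d(hw)_-+w\Res(hw)-\big(h(a^2+wd)\big)_-\ .
\end{equation}

The dilaton equation~\eqref{eq:dilaton} says that $\partial_pf=g_s\partial_{g_s}f$. Hence eq.~\eqref{eq:fflow} with $h=p$ becomes
\begin{equation}\label{eq:sysa}
 g_s^2\partial_{g_s}f+(\cV f)_-=\cN_p\ .
\end{equation}
The string equation~\eqref{eq:string} says that
\begin{equation}\label{eq:stringM}
 \partial_qa=\mathcal{D}a\ ,\qquad\partial_qb=\mathcal{D}b\ ,\qquad\Res(qb)=0\ ,\qquad\text{with}\quad\mathcal{D}=\lambda^{-1}-2\partial_\lambda\ .
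\end{equation}
The last condition implies $(zqf)_-=z(qf)_-$. Hence eq.~\eqref{eq:fflow} with $h=q$ becomes
\begin{equation}\label{eq:sysb}
 (qf)_-=\frac1{2z}\Big(\cN_q-\frac{g_s}z-g_s\mathcal{D}a-g_sz\,\mathcal{D}w\Big)\ .
\end{equation}
Since $q(0)\ne0$, the map $f\mapsto(qf)_-$ is invertible on $z^{-1}\mathbb{C}[z^{-1}]$. Therefore eqs.~\eqref{eq:sysc} and \eqref{eq:sysb} determine $f$ and $d$ uniquely, order by order in $g_s$. For instance, for $q=1$ they give $f=-\frac12g_sz^{-2}+\frac58g_s^2z^{-5}+\ldots$, in agreement with $\langle\tau_0^3\rangle_0=1$ and $\langle\tau_0\tau_2\rangle_1=\frac1{24}$.

\subsection{Inversion of the Linear Part}\label{sec:linear}
Neither eq.~\eqref{eq:sysa} nor eq.~\eqref{eq:sysb} can be iterated in a Banach space on its own. The linear part of the former has a kernel, and the latter contains the unbounded operator $\mathcal{D}$. However, this kernel is finite dimensional, and finitely many components of eq.~\eqref{eq:sysb} remove it.

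Fix $L>0$. By eq.~\eqref{eq:minmod} there is a radius $\rho$ with $|\cV|>L$ on $|z|=\rho$. For $|s|\le L$ the number $n$ of zeros of $s+\cV(z)$ in $|z|<\rho$ is then independent of $s$. Let $\cW$ be the Banach algebra of Laurent series $\sum_k\varphi_kz^k$ with norm $\sum_k|\varphi_k|\rho^k$. Let $\cW_-$ be the subspace with negative powers and $\cW_0$ the subspace with even non-positive powers. Let $\pi_n:\cW_-\to\mathbb{C}^n$ extract the coefficients of $z^{-1},\ldots,z^{-n}$. We define the bounded operator
\begin{equation}
\begin{aligned}
 T(s):\ \cW_-\oplus\cW_0&\longrightarrow\cW_-\oplus\mathbb{C}^n\oplus\cW_0\ ,\\
 (f,d)&\longmapsto\Big(\big((s+\cV)f\big)_-\,,\ \pi_n(qf)_-\,,\ d+\lambda w\Big)\ .
\end{aligned}
\end{equation}
The key observation is that
\begin{equation}\label{eq:Tinv}
 T(s)\ \text{is invertible for}\ |s|\le L\ ,\quad s\notin\cA\ .
\end{equation}

To prove it, factorise $s+\cV=\Pi\,U$. Here $\Pi$ is a monic polynomial of degree $n$ with zeros in $|z|<\rho$, and $U$ has no zeros in $|z|\le\rho$. The map $\varphi\mapsto(U\varphi)_-$ on $\cW_-$ has the inverse $\varphi\mapsto(U^{-1}\varphi)_-$, and $((s+\cV)f)_-=(U(\Pi f)_-)_-$. The map $f\mapsto(\Pi f)_-$ is onto, because $1/\Pi\in\cW_-$. So the first component of $T(s)$ is onto, and its kernel in $\cW_-$ consists of the functions $\mathsf{p}/\Pi$ with polynomials $\mathsf{p}$ of degree below $n$.

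On this kernel $(q\mathsf{p}/\Pi)_-=\tilde{\mathsf{p}}/\Pi$, where $\tilde{\mathsf{p}}$ is the remainder of $q\mathsf{p}$ modulo $\Pi$. If $s\notin\cA=-\cA$, then $q(z^2)$ and $\Pi$ have no common zero, and $\mathsf{p}\mapsto\tilde{\mathsf{p}}$ is bijective. For $\tilde{\mathsf{p}}\ne0$ the expansion of $\tilde{\mathsf{p}}/\Pi$ starts at $z^{\deg\tilde{\mathsf{p}}-n}$, so that $\pi_n(\tilde{\mathsf{p}}/\Pi)\ne0$. Thus the second component of $T(s)$ maps the kernel isomorphically to $\mathbb{C}^n$. The third component then fixes $d$, which proves eq.~\eqref{eq:Tinv}. As $T(s)$ is affine in $s$, its inverse is holomorphic.

Now set $\psi=(f,d)$. The Borel transforms of eq.~\eqref{eq:sysa}, of $\pi_n$ applied to eq.~\eqref{eq:sysb}, and of eq.~\eqref{eq:sysc} combine into
\begin{equation}\label{eq:conv}
 T(s)\,\hat\psi=G_0+G_1(1*\hat\psi)+G_2(\hat\psi*\hat\psi)\ .
\end{equation}
Here $G_0$ is a constant vector. The linear map $G_1$ comes from the terms with $\mathcal{D}$, and it is bounded because it involves only finitely many Laurent coefficients of $f$. The last term is the convolution formed with a bounded bilinear map $G_2$, which collects $\cN_p$, $\pi_n(\cN_q/2z)$ and $-a^2-wd$.

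\subsection{Analytic Continuation in the Borel Plane}
Assume that $A_0=\min_{A\in\cA}|A|>0$. We call a Lipschitz path from the origin \emph{admissible} if it begins with a straight segment and avoids $\Omega_\ell$ at each length $\ell>0$. As $T(0)$ is invertible, the formal solution to eq.~\eqref{eq:conv} is unique. It equals $\sum_{k\ge1}\psi_k$, where $\psi_k=\mathcal{O}(s^{k-1})$ is given by
\begin{equation}\label{eq:iter}
 \psi_1=T^{-1}G_0\ ,\qquad
 \psi_k=T^{-1}\Big[G_1(1*\psi_{k-1})+\sum_{i+j=k}G_2(\psi_i*\psi_j)\Big]\ .
\end{equation}
We show that this sum converges along every admissible path of length less than $L$. The contour deformation below is that of refs.~\cite{KS,Kamimoto}. Since these references treat finite systems, we give the argument in the form that we need.

Let $\mathcal{G}=\{(\ell,s)\mid\ell\ge0,\ s\in\Omega_\ell\}\subset\mathbb{R}\times\mathbb{C}$. This set is a locally finite union of closed half-lines, and it is stable under addition. The Euclidean distance $\eta$ to $\mathcal{G}$ is therefore $1$-Lipschitz and subadditive. Moreover, $\eta(|s|,s)=|s|$ for $|s|\le A_0/2$.

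Fix $\Lambda>0$. For $0\le r\le A_0/2$ let $\mathcal{C}_r$ be the set of Lipschitz curves $\xi=(\ell,s):[0,1]\to[0,L]\times\mathbb{C}$ with
\begin{equation}
 \ell(0)=|s(0)|=r\ ,\qquad\dot\ell=|\dot s|\ ,\qquad|\dot\xi|\le\Lambda\,\eta(\xi)\ .
\end{equation}
Gr\"onwall's inequality gives $re^{-\Lambda}\le\eta(\xi)\le re^{\Lambda}$. For $r>0$ the segment $[0,s(0)]$ followed by $s$ is thus an admissible path. Conversely, by compactness every admissible path of length at most $L$ arises in this way for some $r$ and $\Lambda$.

\paragraph{The linear part.} The operator $T(s)^{-1}$ is bounded uniformly on all curves in all the sets $\mathcal{C}_r$. This is clear where $|s|\le A_0/2$. If a curve leaves that disk, then $A_0/2\le\ell(1)\le r(1+\Lambda e^\Lambda)$. This bounds $r$, and hence $\eta(\xi)$, from below. For $A\in\cA$ the point $(\max(\ell,|A|),A)$ lies in $\mathcal{G}$, and $|A|-\ell\le|A-s|$. Therefore $\sqrt2\,|s-A|\ge\eta(\xi)$, and $s$ stays in a fixed compact set on which eq.~\eqref{eq:Tinv} applies.

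\paragraph{Convolutions.} Let $\xi\in\mathcal{C}_r$ with $r>0$. For $0\le\sigma\le1$ we define $\xi_\sigma=(\ell_\sigma,s_\sigma)$ by
\begin{equation}
 \dot\xi_\sigma=\frac{\eta(\xi_\sigma)}{\eta(\xi_\sigma)+\eta(\xi-\xi_\sigma)}\,\dot\xi\ ,\qquad\xi_\sigma(0)=\sigma\,\xi(0)\ .
\end{equation}
By subadditivity the denominator is at least $\eta(\xi)>0$. The fraction is thus a Lipschitz function of $\xi_\sigma$ with constant at most $1/\eta(\xi)$. It follows that
\begin{equation}
 \xi_0=0\ ,\quad\xi_1=\xi\ ,\quad\xi_\sigma\in\mathcal{C}_{\sigma r}\ ,\quad\xi-\xi_\sigma\in\mathcal{C}_{(1-\sigma)r}\ ,\quad|\partial_\sigma\xi_\sigma|\le\sqrt2\,re^\Lambda\ .
\end{equation}
Suppose that the germs $\varphi_1$ and $\varphi_2$ continue along all admissible paths of length at most $L$. The contours $\sigma\mapsto s_\sigma$ deform the initial segment into a contour from $0$ to $s$, and both factors of the convolution integrand continue along this deformation. By Cauchy's theorem $\varphi_1*\varphi_2$ continues along $\xi$, with
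\begin{equation}\label{eq:convcont}
 (\varphi_1*\varphi_2)(s)=\int_0^1d\sigma\,\varphi_1(s_\sigma)\,\varphi_2(s-s_\sigma)\,\partial_\sigma s_\sigma\ .
\end{equation}
Let $\|\varphi\|_r$ be the supremum of the norm of $\varphi$ along all curves in $\mathcal{C}_r$. Then eq.~\eqref{eq:convcont} shows that
\begin{equation}
 \|\varphi_1\|_r\le\frac{r^{i-1}}{(i-1)!}\ ,\quad\|\varphi_2\|_r\le\frac{r^{j-1}}{(j-1)!}\quad\text{for all }r
 \quad\Longrightarrow\quad\|\varphi_1*\varphi_2\|_r\le\frac{\sqrt2\,e^\Lambda\,r^{i+j-1}}{(i+j-1)!}\ .
\end{equation}

\paragraph{Convergence.} By induction, eq.~\eqref{eq:iter} now gives $\|\psi_k\|_r\le\mu_k\,r^{k-1}/(k-1)!$ with $\mu_1=C\ge1$ and $\mu_k=C\sum_{i+j=k}\mu_i\mu_j$. The constant $C$ depends on $L$ and $\Lambda$ but not on $k$. This is the recursion of the Catalan numbers, so $\mu_k$ grows at most exponentially. Hence $\sum_k\psi_k$ converges uniformly on the sets $\mathcal{C}_r$.

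The constant curves cover a disk about the origin. For a given admissible path of length less than $L$, a single $\Lambda$ also accommodates all sufficiently short straight excursions from it. The convergence is therefore locally uniform, and the sum is the analytic continuation of $\hat\psi$.

Finally, we evaluate eq.~\eqref{eq:det} on circles $|\lambda_i|>\rho^2$ of distinct radii. Its right hand side is then a bounded polynomial function of $\psi$. By eq.~\eqref{eq:convcont} its Borel transform continues along the same paths, and eq.~\eqref{eq:onept} covers $m=1$. As $L$ is arbitrary, Result~A follows.

In terms of $e^{-S_0}=(2\pi^2)^{-3/2}g_s$, which counts the Weil--Petersson volumes in their standard normalisation, the lattice of undeformed JT~gravity becomes $\frac1{4\pi^2}\mathbb{Z}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Borel Summation at Finite Temperature}\label{sec:sum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
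The constants of the previous section depend on $L$, so they do not bound the Borel transform at infinity. For this purpose we derive a linear equation for the matrix resolvent. The condition $0\notin\cA$ is no longer needed.

\subsection{Factorisation of the Airy Series}\label{sec:fact}
Consider the series
\begin{equation}
 \mathsf{a}=\sum_{k\ge0}\frac{(\frac16)_k(\frac56)_k}{k!}\Big(\frac{g_s}{\cV}\Big)^k\ ,\qquad
 \mathsf{b}=\sum_{k\ge0}\frac{(-\frac16)_k(\frac76)_k}{k!}\Big(\frac{g_s}{\cV}\Big)^k\ ,
\end{equation}
and denote their even and odd parts in $g_s$ by subscripts. We define
\begin{equation}
 J=\begin{pmatrix}\mathsf{a}_e&-\mathsf{a}_o/z\\-z\,\mathsf{b}_o&\mathsf{b}_e\end{pmatrix},\qquad
 \Psi_0=z^{-\sigma_3/2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}e^{-\sigma_3\cV/2g_s}\ ,\qquad
 M_0=\begin{pmatrix}0&1\\\lambda&0\end{pmatrix}.
\end{equation}
The coefficients of $J$ are meromorphic in $\lambda$. By the standard expansions of the Airy functions, the columns of $(z/\zeta)^{\sigma_3/2}J\Psi_0$ are the vectors $(\varphi,-g_s\partial_x\varphi)$ for the two formal solutions to $g_s^2\partial_x^2\varphi=x\varphi$. Their Wronskian gives $\det J=1$. Near $\lambda=0$ both $x$ and $(z/\zeta)^{\pm1/2}$ are holomorphic in $\lambda$. Hence $g_s\partial_\lambda(J\Psi_0)\,(J\Psi_0)^{-1}$ is regular at $\lambda=0$.

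Set $K=1-J^{-1}$ and define $R=1+Q$ order by order in $g_s$ through
\begin{equation}\label{eq:Q}
 Q=(K+QK)_-\ ,
\end{equation}
where the Laurent expansion is taken at $\lambda=0$. This equation says that $RJ^{-1}$ is regular at $\lambda=0$. Then $\det R-1$ is regular and contains only negative powers, so $\det R=1$. We claim that
\begin{equation}\label{eq:MR}
 M=\mathsf{G}\,RM_0R^{-1}\,\mathsf{G}^{-1}\ ,\qquad\mathsf{G}=\begin{pmatrix}1&0\\\Res Q_{12}&1\end{pmatrix}.
\end{equation}

Call the right hand side $\tilde M$. It is traceless, squares to $\lambda$, and equals $M_0$ at $g_s=0$. Its upper right entry is
\begin{equation}\label{eq:bR}
 \tilde b=R_{11}^2-\lambda R_{12}^2=1+\mathcal{O}(\lambda^{-1})\ ,
\end{equation}
and $\mathsf{G}$ is chosen such that $\tilde a=\mathcal{O}(\lambda^{-1})$. So $\tilde M$ has the form assumed in Section~\ref{sec:system} and obeys eq.~\eqref{eq:sysc}. For $\Psi=\mathsf{G}R\Psi_0$ we compute
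\begin{equation}
 g_s\partial_\lambda\Psi\,\Psi^{-1}=-\frac q2\tilde M+g_s\,\mathsf{G}\Big(\partial_\lambda R\,R^{-1}-\frac1{4\lambda}R\sigma_3R^{-1}\Big)\mathsf{G}^{-1}\ .
\end{equation}
The left hand side is regular at $\lambda=0$, because $\Psi=\mathsf{G}\,(RJ^{-1})\,(J\Psi_0)$. The last term contains only negative powers, and its residue is lower triangular. Therefore $\Res(q\tilde b)=0$, and the left hand side equals $-\frac12(q\tilde M)_+$. Differentiating $\tilde M/z=\Psi\sigma_3\Psi^{-1}$ now yields
\begin{equation}
 g_s\mathcal{D}\tilde M=[(q\tilde M)_+,\tilde M]=[\tilde M,(q\tilde M)_-]\ .
\end{equation}
The first row of this identity is eq.~\eqref{eq:flows} for $h=q$ with eq.~\eqref{eq:stringM} inserted. Thus $\tilde M$ also obeys eq.~\eqref{eq:sysb}, and uniqueness proves eq.~\eqref{eq:MR}.

The matrix $\mathsf{G}$ drops out of the traces in eq.~\eqref{eq:det}, and $R^{-1}$ is the adjugate of $R$. The integrand of eq.~\eqref{eq:det} is therefore a polynomial in the entries of the matrices $Q(\lambda_i)$.

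\subsection{Exponential Bounds}\label{sec:bounds}
Fix a regular direction $\theta$ and a small $\delta$ as in eq.~\eqref{eq:Phi}. For $L\ge1$ and $1\le\kappa\le5$ we introduce the star-shaped sets
\begin{equation}
\begin{aligned}
 \Sigma&=\{|s|<\tfrac12\delta^{3/2}\}\cup\{|\arg s-\theta|<\tfrac12\delta\}\ ,\\
 S_\kappa&=\{|x|\le\kappa\delta\}\cup\{|x|\le2\kappa L^{2/3},\ \Delta(x)\le\kappa\delta\}\subset\mathcal{U}\ .
\end{aligned}
\end{equation}
Let $\mathbb{A}$ be the annular domain in the $\lambda$-plane between $\Phi(\partial S_1)$ and $\Phi(\partial S_5)$. All constants in this subsection are independent of $L$.

The Borel transforms of $\mathsf{a}-1$ and $\mathsf{b}-1$ are the $s$-derivatives of ${}_2F_1(\frac16,\frac56;1;s/\cV)$ and of ${}_2F_1(-\frac16,\frac76;1;s/\cV)$. Let $\lambda=\Phi(x)\in\mathbb{A}$ and $s\in\Sigma$ with $|s|\le L$. Since $|\cV|=\frac43|x|^{3/2}$ and $x\notin S_1$, either $|s/\cV|\le\frac12$, or the argument of $s/\cV$ differs from every multiple of $\pi$ by at least $\delta$. Both hypergeometric functions have bounded derivatives in this region, as they grow at most with the power $\frac16$. Moreover, $1/C\le|z|\le C|x|^{1/2}$ on $\mathbb{A}$ by eq.~\eqref{eq:Phi}. We conclude that
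\begin{equation}\label{eq:Kbound}
 |\hat K(s,\lambda)|\le\frac C{|x|}\ .
\end{equation}

A holomorphic function on $\mathbb{A}$ splits as $\varphi=\varphi_++\varphi_-$. Here $\varphi_+$ is holomorphic inside $\Phi(\partial S_5)$, while $\varphi_-$ is holomorphic outside $\Phi(S_1)$ and vanishes at infinity. On the coefficients of eq.~\eqref{eq:Q} this splitting agrees with the Laurent splitting at the origin, since $\cV$ has no other zero on $\Phi(\mathcal{U})$. We claim that
\begin{equation}\label{eq:proj}
 |\varphi|\le\frac1{|x|}\ \ \text{on}\ \mathbb{A}\qquad\Longrightarrow\qquad|\varphi_-|\le C\ \ \text{outside}\ \Phi(S_1)\ .
\end{equation}
There is a number $\nu>0$, depending only on $\delta$, such that the disk of radius $\nu|x|$ about $x$ lies in $S_3$ if $x\in\partial S_2$, and in $S_5\setminus S_3$ if $x\in\partial S_4$. If $\lambda$ is outside the image of such a disk, Koebe's one-quarter theorem gives
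\begin{equation}
 \frac{|\Phi'(x)|}{|\lambda-\Phi(x)|}\le\frac4{\nu|x|}\ .
\end{equation}
For $\lambda\notin\Phi(S_3)$ we write $\varphi_-(\lambda)$ as a Cauchy integral over $\Phi(\partial S_2)$. It is bounded by $C\oint|dx|/|x|^2\le C$. For $\lambda\in\mathbb{A}\cap\Phi(S_3)$ we write $\varphi_-=\varphi-\varphi_+$ and bound the Cauchy integral for $\varphi_+$ over $\Phi(\partial S_4)$ in the same way. This proves eq.~\eqref{eq:proj}.

The Borel transform of eq.~\eqref{eq:Q} is the Volterra equation
\begin{equation}
 \hat Q(s)=\hat K(s)_-+\int_0^sds'\,\big(\hat Q(s')\,\hat K(s-s')\big)_-\ .
\end{equation}
By eqs.~\eqref{eq:Kbound} and \eqref{eq:proj}, the $k$-th term of its iteration is bounded by $C_1^k|s|^{k-1}/(k-1)!$ for some constant $C_1$. Hence $\hat Q$ is holomorphic on $\Sigma\cap\{|s|<L\}$, and
\begin{equation}
 |\hat Q(s,\lambda)|\le C_1e^{C_1|s|}\qquad\text{for}\quad\lambda\notin\Phi(S_1)\ .
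\end{equation}
Any convolution product of such functions is bounded by $C_1e^{2C_1|s|}$.

For a given $s$ we take $L=1+|s|$. By eq.~\eqref{eq:Phi}, the set $\Phi(S_1)$ lies in a disk of radius $C\log^2(2+|s|)$. We evaluate eq.~\eqref{eq:det} on circles with unit spacing just outside this disk and use eq.~\eqref{eq:hbeta}. With $B=\sum_i|\beta_i|$ and $C_\theta=3C_1$ we arrive at
\begin{equation}\label{eq:main}
 |\hat P(\vec\beta;s)|\le C_m\exp\Big(C_\theta|s|+C_m\,B\,\log^2(2+|s|)\Big)\ ,\qquad s\in\Sigma\ ,\quad\vec\beta\in\mathbb{C}^m\ .
\end{equation}
For $m=1$ we use eq.~\eqref{eq:onept} with $|q(\lambda)|\le Ce^{|\lambda|}$, and we shrink $\Sigma$ slightly to apply Cauchy's estimate to the $s$-derivative. The same argument applies to all $h_i$ of exponential type, which includes the free energy and the volumes.

The temperatures enter eq.~\eqref{eq:main} only through a term that is sublinear in $|s|$. Therefore the integral~\eqref{eq:Borel} for $P_\theta$ converges whenever $\re(e^{i\theta}/g_s)>C_\theta$. It is holomorphic in $g_s$ and entire in $\vec\beta$. For $|\theta|<\frac\pi2$ this range contains the physical interval $0<g_s<C_\theta^{-1}\cos\theta$. This proves the first part of Result~B.

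\subsection{Analytic Solutions to the KdV Flows}
We now shift $t_0,\ldots,t_N$ by complex amounts of size at most $\varepsilon$. Then $\chi$ changes by a polynomial, and the simple root $y$ moves holomorphically by $\mathcal{O}(\varepsilon)$. By the uniformity of eq.~\eqref{eq:Vasym} and Cauchy's estimate in $y$, the potential changes by
\begin{equation}
 \mathcal{O}(\varepsilon)\Big(e^{\sqrt2|\im z|}+|z|^{2N+1}\Big)\ .
\end{equation}
For $x\in\mathcal{U}$ with $|x|\ge\delta$ both terms in the bracket are $\mathcal{O}(|\cV|)$. For the second term this follows from eq.~\eqref{eq:Phi}. For the first it follows from eq.~\eqref{eq:Vasym} if $|\im z|$ is large, and from $|\cV|\ge\frac43\delta^{3/2}$ otherwise. Both potentials have a triple zero at the origin, so the maximum principle extends the bound on their ratio to $|x|\le\delta$. The shifted potential is thus $\cV\cdot(1+\mathcal{O}(\varepsilon))$ on all of $\Phi(\mathcal{U})$.

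The matrix $K$ depends on the couplings only through the potential. For small $\varepsilon$ we may therefore keep $\Phi$ and the sets $S_\kappa$ unchanged, and eqs.~\eqref{eq:Kbound}--\eqref{eq:main} hold uniformly in the shifted couplings. Since $u=y+P(0,0;g_s)$, the Borel sum
\begin{equation}
 u_\theta(t_0,\ldots,t_N;g_s)=y+P_\theta(0,0;g_s)
\end{equation}
is holomorphic in all its arguments. Under uniform exponential bounds, Borel summation commutes with products and with the derivatives $\partial_k$. The formal KdV~equations hence become the identities
\begin{equation}
 \partial_ku_\theta=\partial_0\mathcal{R}_{k+1}(u_\theta,\partial_0u_\theta,\ldots)\ ,\qquad k=0,\ldots,N\ ,
\end{equation}
between analytic functions. This completes the proof of Result~B.

\subsection{The Leading Singularity}\label{sec:leading}
Result~A states where singularities may occur. Let us show that the first one does occur, for small real $\epsilon_j$ and the root $y$ near zero. Let $z_1$ be the first positive zero of $\cV'$. The error term of eq.~\eqref{eq:Vexplicit} is $\mathcal{O}(\epsilon^2)$ near $z_1$, because both $\chi$ and the length of the added segment are $\mathcal{O}(\epsilon)$. The corresponding action is therefore
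\begin{equation}
 A_*=\cV(z_1)=\frac\pi{\sqrt2}\Big(1-8\pi^2\sum_j\epsilon_j\frac{\sin(\alpha_j/2)}{\alpha_j}\Big)+\mathcal{O}(\epsilon^2)\ .
\end{equation}

Without defects $\sqrt2\,\cV=\frac13\omega^3\prod_k(1-\omega^2/j_k^2)$, where $j_k>\pi$ are the positive zeros of $\mathcal{J}_{3/2}$. So $\cV$ has no zero in $0<|z|\le z_1$, and on $|z|=z_1$ its modulus is minimal only at $\pm z_1$. These minima are non-degenerate, as $\cV''(z_1)<0$. Both properties persist for small real couplings.

On the circle $|\lambda|=z_1^2$ the map $(\cdot)_-$ in eq.~\eqref{eq:Q} is then an orthogonal projection in $L^2$. The coefficients of $(g_s/\cV)^n$ in $\mathsf{a}$ and $\mathsf{b}$ are $\pm\frac{\Gamma(n)}{2\pi}(1+\mathcal{O}(1/n))$, respectively. The coefficient $K_n$ of $g_s^n$ thus obeys $|K_n|\le C\,\Gamma(n)A_*^{-n}$ on the circle. Since $\sum_{j=1}^{n-1}\Gamma(j)\Gamma(n-j)\le C\,\Gamma(n-1)$, the numbers $e_n=A_*^n\|Q_n\|_{L^2}/\Gamma(n)$ satisfy $e_n\le C+\frac Cn\max_{j<n}e_j$. They are therefore bounded, and eq.~\eqref{eq:Q} gives
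\begin{equation}
 \|Q_n-(K_n)_-\|_{L^2}\le C\,\Gamma(n-1)\,A_*^{-n}\ .
\end{equation}
By eq.~\eqref{eq:bR} we have $u-y=2\Res Q_{11}-(\Res Q_{12})^2$, and $K_{11}=1-\mathsf{b}_e$. For the coefficient $u_g$ of $g_s^{2g}$, Laplace's method now yields
\begin{equation}\label{eq:largeg}
 u_g=\frac{\Gamma(2g)}\pi\Big[\Res\cV^{-2g}+\mathcal{O}\big(g^{-1}A_*^{-2g}\big)\Big]
 =\frac{z_1}{\pi^{3/2}}\sqrt{\frac{A_*}{g\,|\cV''(z_1)|}}\;\frac{\Gamma(2g)}{A_*^{2g}}\,\Big(1+\mathcal{O}(g^{-1/2})\Big)\ .
\end{equation}
By Pringsheim's theorem the odd function $\hat u$ is singular at $s=\pm A_*$. The real directions must hence be excluded in Result~B.

As a check, without defects $z_1=A_*=\pi/\sqrt2$ and $\cV''(z_1)=-2A_*$. Then eq.~\eqref{eq:largeg} gives for the volume with two cusps
\begin{equation}
 V_{g,2}=(2\pi^2)^{3g-1}u_g\sim\frac{(2g-1)!\,(4\pi^2)^{2g-1}}{\sqrt{\pi g}}\ .
\end{equation}
This reproduces the constant $1/\sqrt\pi$ conjectured by Zograf \cite{Zograf} and proven in refs.~\cite{Wang,LiuXu}.

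%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Low Temperature Expansion and Applications}\label{sec:low}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We now relate the summed partition functions to the low temperature results of ref.~\cite{FJKK}. In this section $g_s>0$, the direction $\theta$ is regular with $|\theta|<\frac\pi2$, and constants may depend on $m$. The defect couplings are held fixed.

\subsection{Size of the Non-Perturbative Ambiguity}
Subtract from $\hat P$ its Taylor polynomial of degree $N-1$. On the ray of integration the remainder is at most $C^{N+1}|s|^Ne^{CB+C(1+B)|s|}$. For small $|s|$ this follows from eq.~\eqref{eq:main} by Cauchy's estimate. For larger $|s|$ it follows by bounding $\hat P$ and the polynomial separately. Integration then gives, for $(1+B)g_s$ below a positive constant,
\begin{equation}\label{eq:rem}
 \Big|P_\theta-\sum_{0<2g-2+m\le N}g_s^{2g-2+m}P_g\Big|\le C^{N+1}N!\,g_s^{N+1}\,e^{CB}\ .
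\end{equation}
The truncated sum does not depend on $\theta$. Choosing $N$ to be the integer part of $1/(eCg_s)$ and enlarging $C$, we find for two directions
\begin{equation}
 |P_\theta-P_{\theta'}|\le C\exp\Big(-\frac1{Cg_s}+CB\Big)\ .
\end{equation}
This is the first part of Result~C. The dependence on the direction stays exponentially small down to temperatures of order $g_s$, far below the scale $g_s^{2/3}$ of ref.~\cite{FJKK}. The regime $\beta\sim g_s^{-1}$ is that of the formal 't~Hooft expansion of ref.~\cite{OS3}.

\subsection{Low Temperature Expansion to All Orders}
Set $\varepsilon=g_s^{2/3}$ and $\beta_i=\fb_i/\varepsilon$ with bounded complex $\fb_i$. Let $P_{g,j}$ be the homogeneous part of $P_g$ of degree $D=3g-3+m-j$, so that
\begin{equation}
 g_s^{2g-2+m}P_{g,j}(\vec\beta)=\varepsilon^{\frac m2+j}P_{g,j}(\vec\fb)\ .
\end{equation}
Cauchy's estimate in $s$ turns eq.~\eqref{eq:main} into $|P_g(\vec\beta)|\le C^{g+1}(2g)!\,e^{CB}$. A second Cauchy estimate for $P_g(\tau\vec\fb)$ on the circle $|\tau|=\max(D,1)$ then gives
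\begin{equation}\label{eq:Pgj}
 |P_{g,j}(\vec\fb)|\le C^{g+1}\frac{(2g)!}{D!}\le\frac{C^{g+1}(3g+m)^j}{g!}\ .
\end{equation}
Thus for each $j$ the genus sum $\mathsf{P}_j=\sum_gP_{g,j}$ converges to an entire function.

We truncate eq.~\eqref{eq:rem} at the genus $g_*=\lfloor1/(8\varepsilon)\rfloor$, for which $N$ is close to $1/(4\varepsilon)$. The remainder is at most $(C\varepsilon^{1/2})^Ne^{C/\varepsilon}$, which is smaller than any power of $\varepsilon$. For $g\le g_*$ and small $\varepsilon$ we have $(3g+m)\varepsilon\le\frac12$. By eq.~\eqref{eq:Pgj} the terms with $j\ge j_0$ then add up to $\mathcal{O}(\varepsilon^{m/2+j_0})$. The omitted terms with $j<j_0$ and $g>g_*$ are again smaller than any power. Altogether, for every $j_0$,
\begin{equation}\label{eq:lowT}
 P_\theta(\vec\beta;g_s)=\varepsilon^{\frac m2}\Big[\sum_{j=0}^{j_0-1}\varepsilon^j\,\mathsf{P}_j(\vec\fb)+\mathcal{O}(\varepsilon^{j_0})\Big]\ ,
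\end{equation}
uniformly for bounded $\vec\fb$. The series on the right is the genus expansion reordered in powers of the temperature, which is the low temperature expansion of refs.~\cite{OS1,OS2,FJKK}. This completes the proof of Result~C.

\subsection{Phase Transition and Spectral Form Factor}
Let $\epsilon_j$ and $y$ be real, and let $t>0$. Then $-\theta$ is regular as well, and $\bar Z=\frac12(Z_\theta+Z_{-\theta})$ is real at real temperatures. By the dilaton equation,
\begin{equation}
 P_{g,0}=t^{2-2g-m}\sum_{k_1,\ldots,k_m}\langle\tau_{k_1}\cdots\tau_{k_m}\rangle_g\,\beta_1^{k_1}\cdots\beta_m^{k_m}\ .
\end{equation}
These terms and the leading parts of eq.~\eqref{eq:unst} are summed in closed form in refs.~\cite{Okounkov,OS2,FJKK}. Hence, for $\fb_i$ in compact subsets of the right half plane, eq.~\eqref{eq:lowT} gives
\begin{equation}
\begin{aligned}
 \bar Z(\beta)&=\frac{t\,e^{y\beta+\frac{g_s^2\beta^3}{24t^2}}}{\sqrt{2\pi}\,g_s\beta^{3/2}}\,\Big(1+\mathcal{O}(g_s^{2/3})\Big)\ ,\\
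 \frac{\bar Z(\beta_1,\beta_2)}{\bar Z(\beta_1+\beta_2)}&=\erf\Big(\frac{g_s}{2\sqrt2\,t}\sqrt{\beta_1\beta_2(\beta_1+\beta_2)}\Big)+\mathcal{O}(g_s^{2/3})\ .
\end{aligned}
\end{equation}
Setting $\beta_{1,2}=\beta\pm i\tau$ with bounded $\tau/\beta$, the second line is the normalised spectral form factor of ref.~\cite{FJKK}. It now holds with an error bound for a function that is defined at finite $g_s$.

With $\mathsf{c}=g_s\beta^{3/2}/t$, the ratio of the connected to the disconnected contribution is
\begin{equation}
 \frac{\bar Z(\beta,\beta)}{\bar Z(\beta)^2}=\frac{\sqrt\pi}2\,\mathsf{c}\,e^{\mathsf{c}^2/4}\erf\Big(\frac{\mathsf{c}}2\Big)+\mathcal{O}(g_s^{2/3})\ .
\end{equation}
The error is holomorphic in $\mathsf{c}$, so its derivative obeys the same bound. The leading term has positive derivative for $\mathsf{c}>0$, and it equals one at $\mathsf{c}_{\text{crit.}}\approx1.24$ \cite{FJKK}. Consider any compact interval of positive $\mathsf{c}$ with this value in its interior. For small $g_s$ the two contributions cross exactly once in it, namely at
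\begin{equation}
 \beta_{\text{crit.}}=\Big(\frac{\mathsf{c}_{\text{crit.}}\,t}{g_s}\Big)^{2/3}+\mathcal{O}(1)\ .
\end{equation}
Both contributions are analytic in $\beta$ at this point. The Hawking--Page transition of ref.~\cite{FJKK} thus persists at finite $g_s$ as a smooth exchange of dominance.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and Outlook}\label{sec:concl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We have shown that the genus expansion of JT~gravity with a gas of defects can be summed at every temperature and for any number of boundaries. The summation produces analytic solutions to the KdV~flows, and the low temperature limit of ref.~\cite{FJKK} is the first term of a controlled expansion of the sums. If no instanton action vanishes, the Borel transforms continue endlessly, with singularities only at sums of instanton actions. For the Weil--Petersson volumes this establishes the endless continuability assumed in ref.~\cite{EGGLS}.

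Several questions remain open. We have confined the Borel singularities to the sets~\eqref{eq:Omega} and exhibited the first one, but we have not determined the local form or the Stokes constants of the others. In particular, the full transseries proposed in refs.~\cite{GS,EGGLS,HMO,JR} does not follow from our results. The poles of $T(s)^{-1}$ in eq.~\eqref{eq:conv} offer a starting point for deriving it.

Furthermore, Borel summation selects particular non-perturbative completions and does not exclude others. For real $g_s$ the sums $Z_\theta$ need not be real, and we do not claim that their real parts come from a positive spectral density. It would be interesting to compare them with the eigenvalue contours of ref.~\cite{SSS} and with the real completion of ref.~\cite{Johnson}. Finally, our bound~\eqref{eq:main} ignores the phases of the $\beta_i$. Keeping track of them might give access to the plateau at fixed temperature and times of order $g_s^{-1}$, which is studied in refs.~\cite{SSYY,OS4}.

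\end{document}
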